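\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dM}{{\partial M}}
\newcommand{\SM}{S^{2}(M)}
\newcommand{\St}{S^{2}_{\mathfrak t}(M)}
\newcommand{\XM}{\mathfrak X(M)}
\newcommand{\Xz}{\mathfrak X_{0}(M)}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\DRic}{\mathrm{DRic}}
\newcommand{\DG}{\mathrm D_{\Gamma}\mathrm{Ric}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\B}{\mathrm B}
\newcommand{\Ptt}{\mathbb P^{\mathfrak{tt}}}
\newcommand{\Pn}{\mathbb P^{\mathfrak n}}
\newcommand{\LR}{\mathcal D}
\newcommand{\Ld}{\boldsymbol\delta}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathscr E}
\newcommand{\Dom}{\mathscr V}
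\newcommand{\tBox}{\widetilde\Box}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\title[Linearized Ricci curvature by classical elliptic theory]{Cohomology for Linearized Ricci Curvature by Classical Elliptic Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leder showed that the linearized Ricci operator of any compact Riemannian manifold with boundary lifts to a canonical cochain complex, whose cohomology governs solvability and uniqueness. His proof rests on a Hodge theory for overdetermined systems in the Boutet de Monvel calculus. We give a short proof, in the same generality, from one determined differential boundary-value problem of fourth order. Its ellipticity follows from an integration by parts and the uniqueness theorem for ordinary differential equations. The Fredholm alternative then gives the complex and its cohomology.
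\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n\geq3$, with possibly empty boundary. Write $\SM$ and $\XM$ for the symmetric tensor fields and the vector fields that are smooth up to $\dM$. Given a smooth tensorial map $\Gamma:\SM\to\SM$, set
\[
\DG\,\sigma:=\DRic\,\sigma+\Gamma\sigma,
\qquad
\DRic\,\sigma:=\tfrac{d}{dt}\big|_{t=0}\Ric_{g+t\sigma}.
\]
Our subject is the overdetermined problem
\begin{equation}\label{eq:bvp}
\begin{aligned}
&\DG\,\sigma=T,\qquad&&\delta\sigma=0\qquad&&\text{in }M,\\
&\Ptt\sigma=0,&&\DA\,\sigma=0&&\text{on }\dM.
\end{aligned}
\end{equation}
Here $\delta$ is the divergence, formally adjoint to the Killing operator $\delta^*X=\frac12\mathcal L_Xg$. The operator $\Ptt$ is the pullback to $\dM$, and $\DA$ is the linearization of the second fundamental form. We also write
\[
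\B\sigma:=\sigma-\tfrac12(\tr\sigma)g,\qquad
\Xz:=\ker(\cdot|_{\dM}),\qquad
\St:=\ker(\Ptt,\DA).
\]
The map $\B$ is symmetric, and it is invertible because $n\geq3$.

If $\Ric_g=cg$ and $\Gamma=-c\id$ for a constant $c$, then $\delta^*$, $\DG$ and $\delta\B$ form a cochain complex. Boundary-value problems at such metrics are studied in \cite{And08,AH24}. For general $g$ and $\Gamma$, consecutive operators no longer compose to zero. Leder \cite{Led25b} proved that a canonical nonlocal correction always restores the complex, using the theory of elliptic pre-complexes of \cite{KL23,Led25a}. The purpose of this paper is to obtain his result without that theory.

\subsection{Main results}\label{sec:main}
The following four statements are Theorems 1--4 of \cite{Led25b}. Only their proof is new.

\begin{theorem}[The lifted complex]\label{thm:lift}
For every $(M,g)$ and $\Gamma$, there is exactly one pair of continuous linear maps $\LR:\SM\to\SM$ and $\Ld:\SM\to\XM$ such that
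\begin{equation}\label{eq:relations}
\begin{aligned}
\LR\delta^*&=0&&\text{on }\Xz,\qquad&\LR&=\DG&&\text{on }\ker\delta,\\
\Ld\B\LR&=0&&\text{on }\St,&\Ld&=\delta&&\text{on }\ker(\B\LR)^*,
\end{aligned}
\end{equation}
where the star denotes the formal $L^2$-adjoint. They form a cochain complex
\[
0\longrightarrow\Xz\xrightarrow{\ \delta^*\ }\St\xrightarrow{\ \LR\ }\SM\xrightarrow{\ \Ld\B\ }\XM\longrightarrow0.
\]
\end{theorem}

The relations \eqref{eq:relations} are those derived and used in \cite[Sec.~4.1]{Led25b}. In the introduction of that paper the factor $\B$ is misplaced; Remark~\ref{rem:B} discusses the other readings.

\textbf{Solvability and uniqueness.} The first cohomology is the kernel of \eqref{eq:bvp},
\[
\E^1:=\ker(\DG,\delta,\Ptt,\DA).
\]

\begin{theorem}[First cohomology]\label{thm:first}
The space $\E^1$ has finite dimension, and
\[
\ker(\LR|_{\St})=\delta^*\Xz\oplus\E^1,
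\]
the sum being $L^2$-orthogonal and topologically direct.
\end{theorem}

\begin{theorem}[Gauge compatibility]\label{thm:gauge}
A tensor $\sigma\in\SM$ equals $\mathcal L_Xg$ for some $X\in\Xz$ exactly when $\sigma\in\St$, $\LR\sigma=0$ and $\sigma\perp\E^1$.
\end{theorem}

Let $P$ be the $L^2$-orthogonal projection of $\SM$ onto $\ker\delta$, and let $\Pn$ be contraction with the unit normal along $\dM$. Set
\[
\E^2:=\ker(\delta,\,P\B\,\mathrm D_{\tilde\Gamma}\Ric,\,\Pn),\qquad\tilde\Gamma:=\B^{-1}\Gamma^*\B.
\]

\begin{theorem}[Second cohomology]\label{thm:second}
Suppose that $\Pn\B\DG=0$ on $\St$. Then
\[
\ker(\Ld,\Pn)=\im(\B\LR|_{\St})\oplus\E^2,
\]
the sum being $L^2$-orthogonal and topologically direct. Consequently, \eqref{eq:bvp} is solvable in $\SM$ for exactly those $T\in\SM$ which satisfy
\[
\Ld\B T=0,\qquad\Pn\B T=0,\qquad\B T\perp\E^2.
\]
\end{theorem}

\textbf{Method of proof.} Put $L:=\B\DG$ and $\T:=LP$. The analytic content of these theorems is that $\dim\E^1<\infty$ and that smooth tensors split as
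\begin{equation}\label{eq:hodge}
\SM=\im(\T|_{\St})\oplus\ker\T^*.
\end{equation}
We obtain both facts from the boundary-value problem for
\begin{equation}\label{eq:box}
\Box:=L^*L+(\delta^*\delta)^2,
\qquad
b\sigma:=\bigl(\Ptt\sigma,\ \DA\,\sigma,\ \delta\sigma|_{\dM},\ \delta\delta^*\delta\sigma|_{\dM}\bigr).
\end{equation}
Unlike \eqref{eq:bvp}, this problem is determined. Indeed, $b$ imposes $n(n-1)+2n=n(n+1)$ conditions, two for each component of $\sigma$. We show that it is elliptic in the classical sense and has index zero. Replacing $L^*L$ by $\T^*\T$ is a compact perturbation, and the Fredholm alternative allows us to solve
\[
\T^*\T\sigma+(\delta^*\delta)^2\sigma=\T^*f,\qquad b\sigma=0.
\]
The last boundary condition makes $(\delta^*\delta)^2\sigma$ orthogonal to the other two terms. It must therefore vanish, which gives \eqref{eq:hodge}.

\textbf{Relation to earlier work.} The formula $\T=LP$, and the observation that $\T-L$ has order zero, come from \cite{KL23,Led25a,Led25b}. There, $\T^*\T$ is part of an overdetermined pseudodifferential system, and \eqref{eq:hodge} results from a five-stage induction involving left inverses, closed ranges and regularity of weak solutions. The hypotheses of that induction are checked in \cite{Led25b} by means of double forms, a duality between the Einstein and Riemann tensors, and an elliptic estimate from \cite{KL23}. Theorem~\ref{thm:second} requires a further argument there, for ``disrupted'' pre-complexes. None of these steps is needed here, and we use no result of those papers. The only analytic theorem we quote for Theorems \ref{thm:lift}--\ref{thm:second}, beyond basic functional analysis, is the classical Theorem~\ref{thm:classical}.

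Squaring one term of a Laplacian to balance orders is a familiar device; see Rumin \cite{Rum94} and, for manifolds with boundary, Tseng and Wang \cite{TW17}. Kupferman and Leder \cite{KL21} studied elliptic fourth-order problems for double forms. The Hodge decompositions in these works concern operators that already compose to zero. The geodesic gauge is a standard tool in unique continuation for Einstein metrics \cite{AH08}. Our contribution is to single out the problem \eqref{eq:box}, to prove its ellipticity directly, and to observe that it suffices when there is no complex.

\subsection{Scope and outlook}
The boundary conditions in \eqref{eq:box} are tailored to the sequence at hand, and we make no claim about general elliptic pre-complexes. It would be interesting to know which of the examples in \cite{Led25a} admit a similar treatment. The Bochner vanishing theorems of \cite{Led25b} are separate computations starting from the definitions of $\E^1$ and $\E^2$, and we do not revisit them.

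\subsection{Structure of the paper}
Section~\ref{sec:classical} recalls the elliptic theory. Section~\ref{sec:setup} derives Green's formula and constructs $\T$. Section~\ref{sec:hodge} treats \eqref{eq:box} and proves the four theorems. Appendix~\ref{app:order}, on which nothing else depends, recovers the additional statement of \cite{Led25b} that the corrections are zero-order operators in the Boutet de Monvel calculus.

\section{Classical elliptic theory}\label{sec:classical}

\subsection{Ellipticity with a parameter}
We write $\bra\cdot,\cdot\ket$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|\cdot\|_k$ for the norm of the Sobolev space $H^k$. Let $F$ be a differential operator of order $2m$ on a Riemannian vector bundle $\mathbb E\to M$. Let $\beta=(\beta_j)$ be a finite family of differential boundary operators of orders less than $2m$, with values in bundles $\mathbb J_j\to\dM$.

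Near $p\in\dM$, choose coordinates $(x,r)$ that are orthonormal at $p$, with $r$ the distance to $\dM$. Freezing the principal parts at $p$ gives constant-coefficient operators $F_p$ and $\beta_p$ on the half-space $r\geq0$. A \emph{decaying mode} of frequency $\xi\in\mathbb R^{n-1}$ is a complex section $e^{i\xi\cdot x}s(r)$, where $s$ and all its derivatives decay exponentially. We regard it as a section over the flat half-cylinder
\[
Z:=\mathbb T^{n-1}\times[0,\infty),
\]
with the torus chosen so that $e^{i\xi\cdot x}$ is well defined. Hermitian $L^2$ products of modes are taken over $Z$.

\begin{definition}\label{def:elliptic}
We call $(F,\beta)$ parameter-elliptic if:
\begin{enumerate}
\item[(i)] the principal symbol of $F$ is symmetric and positive definite at every nonzero covector;
\item[(ii)] $\sum_j\rank\mathbb J_j=m\rank\mathbb E$;
\item[(iii)] for all $p\in\dM$, $\xi\in\mathbb R^{n-1}$ and $\lambda\geq0$ with $(\xi,\lambda)\neq(0,0)$, every decaying mode $u$ of frequency $\xi$ with $(F_p+\lambda)u=0$ and $\beta_pu=0$ is zero.
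\end{enumerate}
\end{definition}

Under (i), the decaying modes of frequency $\xi$ in the kernel of $F_p+\lambda$ form a space of dimension $m\rank\mathbb E$. To see this, deform the symbol linearly to $|\zeta|^{2m}\id$; no characteristic root crosses the real axis. Thus (ii) and (iii) say that $\beta_p$ is bijective on that space, which is the usual Lopatinskii--Shapiro condition with a parameter.

Let $H^{2m}_\beta$ and $C^\infty_\beta$ denote the kernels of $\beta$ in $H^{2m}$ and $C^\infty$.

\begin{theorem}[{\cite{Agm62,AV64,See69,ADN64}}]\label{thm:classical}
Let $(F,\beta)$ be parameter-elliptic. Then:
\begin{enumerate}
\item[(a)] $F+\lambda:H^{2m}_\beta\to L^2$ is bijective for all sufficiently large $\lambda>0$;
\item[(b)] if $u\in H^{2m}_\beta$ and $Fu\in H^k$ for an integer $k\geq0$, then $u\in H^{k+2m}$.
\end{enumerate}
\end{theorem}

\subsection{The Fredholm alternative}
We need the following routine consequence, which allows a nonlocal term of lower order.

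\begin{lemma}\label{lem:fredholm}
Let $(F,\beta)$ be parameter-elliptic. Let $\tilde F=F+R$, where $R:C^\infty\to C^\infty$ is linear and $\|Ru\|_k\leq C_k\|u\|_{k+2m-1}$ for all integers $k\geq0$. Suppose that $\tilde F$ is symmetric on $C^\infty_\beta$. Then $N:=C^\infty_\beta\cap\ker\tilde F$ has finite dimension, and there is a linear map $G:C^\infty\to C^\infty_\beta\cap N^\perp$ with
\[
\tilde FG=\id-\pi,\qquad\|Gf\|_{k+2m}\leq C_k'\|f\|_k\quad(k\geq0),
\]
where $\pi$ is the $L^2$-orthogonal projection onto $N$.
\end{lemma}

\begin{proof}
Part (b) of Theorem~\ref{thm:classical} also holds for $\tilde F$. Indeed, if $\tilde Fu\in H^k$ and $u\in H^{j+2m}$ with $0\leq j<k$, then $Fu=\tilde Fu-Ru\in H^{j+1}$, so $u$ gains a derivative. The same applies to $F+\lambda$. Hence, for large $\lambda$, the space $C^\infty_\beta=(F+\lambda)^{-1}C^\infty$ is dense in $H^{2m}_\beta$, and $\tilde F$ is symmetric on $H^{2m}_\beta$.

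By (a) and Rellich's theorem, $\tilde F:H^{2m}_\beta\to L^2$ is Fredholm of index zero. Its kernel consists of smooth sections, so it equals $N$. Its range lies in $N^\perp$ by symmetry and has codimension $\dim N$, so it equals $N^\perp$. Let $Gf$ be the solution $u\perp N$ of $\tilde Fu=f-\pi f$. By regularity, $G$ maps $H^k$ into $H^{k+2m}$, and it does so boundedly by the closed graph theorem.
\end{proof}

\section{Setup for the Hodge theory}\label{sec:setup}

\subsection{Linearized Ricci curvature}
The variation of the Ricci tensor is
\begin{equation}\label{eq:variation}
\DRic=\tfrac12\Delta_{\mathrm L}-\delta^*\delta\B,
\end{equation}
where $\Delta_{\mathrm L}$ is the Lichnerowicz Laplacian \cite[Thm.~1.174]{Bes87}. Since $\Delta_{\mathrm L}$ is formally self-adjoint and commutes with $\B$, the operator $\B\DRic$ is formally self-adjoint. The formal adjoint of $L=\B\DG$ is therefore
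\begin{equation}\label{eq:adjoint}
L^*=\B\DRic+\Gamma^*\B=\B\,\mathrm D_{\tilde\Gamma}\Ric.
\end{equation}

Diffeomorphism invariance enters twice. First, linearizing $\Ric_{\phi^*g}=\phi^*\Ric_g$ gives $\DRic\,\delta^*X=\frac12\mathcal L_X\Ric_g$. Hence the differential operators
\begin{equation}\label{eq:K}
K:=L\delta^*\quad\text{and}\quad K^*=\delta L^*\quad\text{have order at most one.}
\end{equation}
Second, the flow of $X\in\Xz$ fixes $\dM$ pointwise. Pulling $g$ back by this flow changes neither the induced metric nor the second fundamental form, so
\begin{equation}\label{eq:invariance}
\delta^*\Xz\subset\St.
\end{equation}

\subsection{Geodesic gauge and Green's formulae}
A first-order operator integrates by parts without a boundary term against a field that vanishes on $\dM$. In particular,
\begin{equation}\label{eq:green0}
\bra\delta^*X,\eta\ket=\bra X,\delta\eta\ket,\qquad X\in\Xz,\quad\eta\in\SM.
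\end{equation}
To obtain the analogous formula for $L$, we work in a collar where $g=dr^2+\gamma_r$. With $a,c$ denoting tangential indices, we have there
\begin{equation}\label{eq:killing}
(\delta^*X)_{rr}=\partial_rX^r,\qquad
2(\delta^*X)_{ra}=g_{ac}\,\partial_rX^c+\partial_aX^r.
\end{equation}

\begin{lemma}[Geodesic gauge]\label{lem:gauge}
Given $\sigma\in\St$, define a vector field on the collar by
\begin{equation}\label{eq:X}
X^r:=\int_0^r\sigma_{rr}\,dr',\qquad
X^c:=\int_0^rg^{ac}\,(2\sigma_{ra}-\partial_aX^r)\,dr'.
\end{equation}
Then $h:=\sigma-\delta^*X$ satisfies $h(\partial_r,\cdot)=0$ on the collar, and $h=\partial_rh=0$ at $r=0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:killing}. Thus $g+th=dr^2+(\gamma_r+th)$, and the second fundamental form of this metric is $\frac12\partial_r(\gamma_r+th)|_{r=0}$. It follows that $\Ptt h=h|_{r=0}$ and $\DA\,h=\frac12\partial_rh|_{r=0}$. Both vanish by \eqref{eq:invariance}, because $X|_{\dM}=0$ and $\sigma\in\St$.
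\end{proof}

\begin{lemma}\label{lem:green}
For $\sigma\in\St$ and $\eta\in\SM$, we have $\bra L\sigma,\eta\ket=\bra\sigma,L^*\eta\ket$.
\end{lemma}

\begin{proof}
Cutting off the field \eqref{eq:X}, write $\sigma=h+\delta^*X$, where $X\in\Xz$ and $h$ vanishes on $\dM$ together with its first derivatives. The formula holds for $h$ because $L$ has order two. It holds for $\delta^*X$ because, by \eqref{eq:K} and \eqref{eq:green0},
\[
\bra L\delta^*X,\eta\ket=\bra KX,\eta\ket=\bra X,\delta L^*\eta\ket=\bra\delta^*X,L^*\eta\ket.\qedhere
\]
\end{proof}

\subsection{The solenoidal projection}
We recall the classical construction of $P$ \cite{BE69,Sha94}. The Dirichlet problem for $\delta\delta^*$ is parameter-elliptic. Its symbol is $\frac12(|\zeta|^2\id+\zeta\otimes\zeta)$, and it has $n$ boundary conditions. A decaying mode as in Definition~\ref{def:elliptic}(iii) satisfies $\|\delta^*X\|^2+\lambda\|X\|^2=0$ on $Z$, so it vanishes by \eqref{eq:killing} and $X|_{r=0}=0$.

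Let $G_0$ be the operator that Lemma~\ref{lem:fredholm} assigns to this problem. By \eqref{eq:green0}, the kernel $N$ consists of the Killing fields in $\Xz$, and every $\delta\sigma$ is orthogonal to it. Hence $\delta\delta^*G_0\delta=\delta$, which gives the orthogonal, topologically direct decomposition
\begin{equation}\label{eq:solenoidal}
\SM=\delta^*\Xz\oplus\ker\delta,\qquad P=\id-\delta^*G_0\delta.
\end{equation}

By \eqref{eq:invariance}, $P$ preserves $\St$. Lemma~\ref{lem:green} then shows that the operators $\T:=LP$ and $\T^*:=PL^*$ satisfy
\begin{equation}\label{eq:greenT}
\bra\T\sigma,\eta\ket=\bra\sigma,\T^*\eta\ket,\qquad\sigma\in\St,\quad\eta\in\SM.
\end{equation}
In particular, $\T^*$ is the formal adjoint of $\T$. Moreover,
\begin{equation}\label{eq:corrections}
\T=L-R_1,\quad\T^*=L^*-R_2,\qquad R_1:=KG_0\delta,\quad R_2:=\delta^*G_0K^*.
\end{equation}
By \eqref{eq:K}, and since $G_0$ gains two derivatives, $R_1$ and $R_2$ are bounded on $H^k$ for every $k\geq1$.

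\section{Hodge theory for linearized Ricci curvature}\label{sec:hodge}

\subsection{The fourth-order problem}
Let $(\Box,b)$ be as in \eqref{eq:box}, and let $\Dom:=\SM\cap\ker b$. Thus $\sigma\in\Dom$ means that
\[
\sigma\in\St,\qquad\delta\sigma\in\Xz,\qquad\delta\delta^*\delta\sigma\in\Xz.
\]
For $\sigma,\eta\in\Dom$, formula \eqref{eq:green0} gives
\begin{equation}\label{eq:energy}
\bra(\delta^*\delta)^2\sigma,\eta\ket=\bra\delta^*\delta\sigma,\delta^*\delta\eta\ket,
\qquad
\|\delta\sigma\|^2=\bra\delta^*\delta\sigma,\sigma\ket.
\end{equation}

\begin{proposition}\label{prop:elliptic}
The problem $(\Box,b)$ is parameter-elliptic.
\end{proposition}

We prove this in Section~\ref{sec:ellipticity}, after drawing its consequences.

\begin{proposition}[Hodge decomposition]\label{prop:hodge}
The space $\E^1$ has finite dimension. The decomposition \eqref{eq:hodge} holds, and it is $L^2$-orthogonal and topologically direct.
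\end{proposition}

\begin{proof}
Let $\tBox:=\T^*\T+(\delta^*\delta)^2$. By \eqref{eq:corrections}, the difference
\[
\tBox-\Box=-L^*R_1-R_2L+R_2R_1
\]
is bounded from $H^{k+3}$ to $H^k$ for every $k\geq0$. By \eqref{eq:greenT} and \eqref{eq:energy},
\[
\bra\tBox\sigma,\eta\ket=\bra\T\sigma,\T\eta\ket+\bra\delta^*\delta\sigma,\delta^*\delta\eta\ket,\qquad\sigma,\eta\in\Dom.
\]
Hence $\tBox$ is symmetric on $\Dom$, and Lemma~\ref{lem:fredholm} applies. Denote the resulting operator by $G_1$.

If $\sigma\in\Dom$ and $\tBox\sigma=0$, then $\T\sigma=0$ and $\delta^*\delta\sigma=0$. By \eqref{eq:energy} we get $\delta\sigma=0$, so $L\sigma=\T\sigma=0$ and $\sigma\in\E^1$. Conversely, every element of $\E^1$ lies in $\Dom\cap\ker\tBox$. The kernel is therefore $\E^1$, which proves the first claim.

Now let $f\in\SM$. By \eqref{eq:greenT}, $\T^*f\perp\E^1$. Thus $\sigma:=G_1\T^*f\in\Dom$ solves $\tBox\sigma=\T^*f$, that is,
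\begin{equation}\label{eq:split}
\T^*(f-\T\sigma)=\delta^*(\delta\delta^*\delta\sigma).
\end{equation}
The left-hand side lies in $\im P=\ker\delta$, and the right-hand side lies in $\delta^*\Xz$. By \eqref{eq:solenoidal}, both vanish. So $f=\T\sigma+(f-\T\sigma)$ is the required splitting. The summands of \eqref{eq:hodge} are orthogonal by \eqref{eq:greenT}, and the projection onto $\ker\T^*$ is the continuous map
\[
\Pi:=\id-\T G_1\T^*.\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The first row of \eqref{eq:relations} prescribes $\LR$ on the two summands of \eqref{eq:solenoidal}. It therefore holds for exactly one linear map, and this map satisfies $\B\LR=\T$. The second row then prescribes $\Ld$ on the two summands of \eqref{eq:hodge}. The unique solution is
\[
\LR=\DG\,P,\qquad\Ld=\delta\,\Pi,
\]
and both maps are continuous. The sequence is a complex by \eqref{eq:relations} and \eqref{eq:invariance}.
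\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:first} and~\ref{thm:gauge}]
Finite dimensionality is part of Proposition~\ref{prop:hodge}. If $\sigma\in\St$, then $P\sigma\in\St\cap\ker\delta$, so $\LR\sigma=0$ is equivalent to $P\sigma\in\E^1$. Restricting \eqref{eq:solenoidal} to $\ker(\LR|_{\St})$ now gives Theorem~\ref{thm:first}. It follows that $\delta^*\Xz$ is the orthogonal complement of $\E^1$ in $\ker(\LR|_{\St})$, which is Theorem~\ref{thm:gauge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
By \eqref{eq:adjoint}, $\E^2=\ker(\delta,\T^*,\Pn)$. Since $P$ maps $\St$ onto $\St\cap\ker\delta$, we have
\begin{equation}\label{eq:range}
\im(\T|_{\St})=L\bigl(\St\cap\ker\delta\bigr).
\end{equation}
This space is annihilated by $\Ld$ by construction, and by $\Pn$ by hypothesis. Hence $f\in\ker(\Ld,\Pn)$ is equivalent to $\delta\Pi f=0$ and $\Pn\Pi f=0$, that is, to $\Pi f\in\E^2$. Restricting \eqref{eq:hodge} to $\ker(\Ld,\Pn)$ gives the asserted decomposition. Finally, \eqref{eq:bvp} is solvable exactly when $\B T$ belongs to \eqref{eq:range}, and we have just identified that space as the orthogonal complement of $\E^2$ in $\ker(\Ld,\Pn)$.
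\end{proof}

\begin{remark}\label{rem:B}
In the introduction of \cite{Led25b}, the second row of \eqref{eq:relations} is printed as
\[
\Ld\LR=0\ \text{ on }\St,\qquad\Ld\B=\delta\B\ \text{ on }\ker\LR^*.
\]
Read literally, these relations need not determine $\Ld$. On a flat torus, choose a parallel tensor $e\neq0$ with $(\B^{-1}e,e)_g=0$, which is possible since $\B$ is indefinite, and put $\Gamma\sigma=(\sigma,e)_g\,e$. The functional $\ell=\bra\,\cdot\,,\B^{-1}e\ket$ vanishes on $\im\LR$. It also vanishes on $\B\ker\LR^*$, because $\LR e=|e|^2e$. One can therefore add $\ell(\cdot)Y$ to $\Ld$ for any $Y\in\XM$.

If one corrects the first printed relation to $\Ld\B\LR=0$ and keeps the second, existence and uniqueness again hold. Indeed, the proof of Proposition~\ref{prop:hodge} applies unchanged with $\DG$ in place of $L$. It gives $\SM=\im(\LR|_{\St})\oplus\ker\LR^*$, and the two relations prescribe $\Ld\B$ on these summands.
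\end{remark}

\subsection{Proof of Proposition~\ref{prop:elliptic}}\label{sec:ellipticity}
The leading coefficients of $L$, $L^*$, $\delta$, $\delta^*$, $\Ptt$ and $\DA$ at a point depend only on the value of $g$ there. The frozen operators are therefore those of the flat half-space with $\Gamma=0$. In that case \eqref{eq:variation} reads
\begin{equation}\label{eq:flat}
2(\DRic\,\sigma)_{ij}=-\partial_k\partial_k\sigma_{ij}+\partial_i\partial_k\sigma_{kj}+\partial_j\partial_k\sigma_{ki}-\partial_i\partial_j\sigma_{kk}.
\end{equation}
We check the three conditions of Definition~\ref{def:elliptic}.

\textbf{(i) The interior symbol.} The symbol of $\Box$ at $\zeta\neq0$ is symmetric and nonnegative. A tensor $s$ in its kernel is annihilated by the symbols of $\delta$ and $\DRic$. By \eqref{eq:flat}, this means that
\[
s(\zeta,\cdot)=0,\qquad|\zeta|^2s+(\tr s)\,\zeta\otimes\zeta=0.
\]
Taking the trace gives $\tr s=0$, and then $s=0$.

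\textbf{(ii) The count.} The four components of $b$ take values in bundles of ranks $\frac{n(n-1)}2$, $\frac{n(n-1)}2$, $n$ and $n$. These add up to $2\cdot\frac{n(n+1)}2$. Their orders are $0,1,1,3$, all less than four.

\textbf{(iii) The model problem.} Let $\sigma$ be a decaying mode on $Z$ with $(\Box+\lambda)\sigma=0$ and $b\sigma=0$, where $\lambda\geq0$. Lemma~\ref{lem:green} and \eqref{eq:green0} apply on long finite flat cylinders. Cutting off at large $r$, we see that they hold for decaying modes on $Z$, and hence so does \eqref{eq:energy}. Pairing the equation with $\sigma$ gives
\[
\|L\sigma\|^2+\|\delta^*\delta\sigma\|^2+\lambda\|\sigma\|^2=0.
\]
Thus $\DRic\,\sigma=0$ and, by \eqref{eq:energy}, $\delta\sigma=0$.

All of $Z$ is a collar, so Lemma~\ref{lem:gauge} gives $\sigma=h+\delta^*X$ on $Z$. By \eqref{eq:X}, both $X$ and $h$ are $e^{i\xi\cdot x}$ times functions of $r$, and $X$ grows at most linearly. Since $Z$ is flat, $\DRic\,\delta^*X=0$, and therefore $\DRic\,h=0$. As $h(\partial_r,\cdot)=0$, the only $r$-derivative in the tangential components of \eqref{eq:flat} is $-\partial_r^2h_{ac}$. These components form a linear system of ordinary differential equations,
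\[
\partial_r^2h=q(\xi)h,\qquad h|_{r=0}=\partial_rh|_{r=0}=0,
\]
where $q(\xi)$ is a constant matrix. Hence $h=0$ and $\sigma=\delta^*X$. Since $X$ vanishes at $r=0$ and $\sigma$ decays exponentially, we may integrate by parts once more:
\[
\|\sigma\|^2=\bra\delta^*X,\sigma\ket=\bra X,\delta\sigma\ket=0.
\]
This proves Proposition~\ref{prop:elliptic}, and completes the proof of Theorems \ref{thm:lift}--\ref{thm:second}.\qed

\appendix
\section{The order of the corrections}\label{app:order}

This appendix is the only place where the Boutet de Monvel calculus is used. We need three of its standard properties \cite{Bou71,RS82,Gru90}:
\begin{itemize}
\item It contains differential operators and operators with smooth kernels, and it is closed under composition, with orders adding.
\item An injective elliptic system in the calculus has a left inverse in the calculus, of the opposite order.
\item An operator of order at most zero in the calculus has class zero if it is bounded on $L^2$.
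\end{itemize}

\begin{proposition}
The operators $\LR-\DG$ and $\Ld-\delta$ belong to the calculus. They have class zero, and their orders are at most $0$ and $-1$, respectively.
\end{proposition}

\begin{proof}
Put $Q:=G_1\T^*$. Both sides of \eqref{eq:split} vanish, so \eqref{eq:energy} gives $\delta Q=0$. Therefore
\[
\LR-\DG=-\B^{-1}KG_0\delta,\qquad\Ld-\delta=-(\delta L)Q.
\]
Here $\delta L$ has order at most one, by \eqref{eq:adjoint} and by \eqref{eq:K} applied to $\tilde\Gamma$.

Let $\pi_0$ and $\pi_1$ be the finite-rank projections associated with $G_0$ and $G_1$. The system $(\delta\delta^*+\pi_0,\,\cdot|_{\dM})$ is elliptic and injective, and its composition with $G_0$ is $(\id-\pi_0,0)$. So $G_0$ lies in the calculus and has order $-2$. By \eqref{eq:corrections}, $\tBox-\Box$ then lies in the calculus and has order at most two. The same argument for $(\tBox+\pi_1,b)$ shows that $G_1$ lies in the calculus and has order $-4$. This gives the stated orders.

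It remains to check boundedness on $L^2$. The field $X=G_0\delta\sigma$ is orthogonal to the Killing fields in $\Xz$, so Korn's inequality and \eqref{eq:solenoidal} give $\|X\|_1\leq C\|\delta^*X\|\leq C\|\sigma\|$. This handles the first operator. For the second, $Q$ is bounded from $H^2$ to $H^4$. Since $G_1$ is symmetric, \eqref{eq:greenT} gives $\bra Qf,\eta\ket=\bra f,\T G_1\eta\ket$, so $Q$ is also bounded from the dual space $(H^2)'$ to $L^2$. By interpolation, $Q$ is bounded from $L^2$ to $H^2$, and hence $(\delta L)Q$ is bounded on $L^2$.
\end{proof}

\end{document}
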